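\documentclass[12pt]{amsart}
\title{Explicit axioms for curve-excluding fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\XF}{\mathrm{XF}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus at least $2$ with no rational points over a field $K_0$ of characteristic $0$. Johnson and Ye proved that the theory of extensions $K/K_0$ with $C(K)=\varnothing$ has a computably axiomatized model companion $C\XF$. We give a short proof, with one explicit axiom schema about divisibility of polynomials. It rests on a single estimate: if $C$ is tricanonically embedded, then every rational map to $C$ from a hypersurface of degree $d$ is given by forms of degree $7d$. The proof needs no resolution of singularities, Chow varieties, Hilbert schemes, or intersection theory.
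\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The classical infinite model complete fields, such as $\mathbb{C}$, $\mathbb{R}$ and $\Qq_p$, share two properties. Their Galois groups are \emph{bounded}: there are finitely many extensions of each finite degree. They are also \emph{large}~\cite{Pop}: a smooth curve has either no rational points or infinitely many. Macintyre asked whether model completeness forces the first property, and Junker and Koenigsmann~\cite{JK} asked whether it forces the second.

Johnson and Ye~\cite{JY} answered both questions with one construction. Fix a field $K_0$ of characteristic $0$ and a curve $C/K_0$, affine or projective, of genus at least $2$ and with $C(K_0)=\varnothing$. Write $T_{C,K_0}$ for the theory whose models are the fields $K\supseteq K_0$ with $C(K)=\varnothing$, in the ring language with constants for $K_0$. Their main theorem and its application are as follows \cite[Theorems~1.6 and~1.5]{JY}.

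\begin{theorem}[{= Theorem~\ref{thm:exist}, Remark~\ref{rem:computable}}]\label{intro:main}
There is a model companion $C\XF$ of $T_{C,K_0}$, and it has a computable set of axioms.
\end{theorem}

\begin{theorem}[{= Theorem~\ref{thm:fermat}}]\label{intro:fermat}
Some model complete field of characteristic $0$ is non-large and has unbounded Galois group.
\end{theorem}

The difficulty in Theorem~\ref{intro:main} is to say, in a first-order way, that a variety $V$ has a rational map to $C$. This calls for a bound on the complexity of such a map. In~\cite{JY}, $V$ is first made smooth and projective by Hironaka's theorem. The degree of the graph of the map is then bounded by a computation in Chow rings, together with Bertini's theorem, the Riemann--Hurwitz formula, and a genus bound for curves in projective space. Finally, the bound is turned into axioms by means of Chow varieties, definability of irreducibility, and a theory of pairs of fields. The only other approach we know is that of Szachniewicz and Ye~\cite{SY}, who treat higher-dimensional targets as well, using Hilbert schemes and intersection theory.

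\subsection{A bound for hypersurfaces}
We follow Johnson and Ye in describing the existentially closed models and then bounding maps to $C$. But we take $V$ to be a hypersurface, with arbitrary singularities, and we bound the polynomials defining the map rather than its graph. Let $\tilde C\subseteq\Pp^r$ be the smooth completion of $C$ in its tricanonical embedding.

\begin{theorem}[{= Proposition~\ref{prop:bound}}]\label{intro:bound}
Let $K$ extend $K_0$, and let $V$ be an integral projective hypersurface of degree $d$ over $K$. Every rational map $V\dashrightarrow\tilde C$ over $K$ can be written as $(g_0:\cdots:g_r)$, where the $g_j$ are forms of degree $7d$ over $K$.
\end{theorem}

To prove this, we write down a homogeneous vector field on the normalized affine cone over $V$, and evaluate the tricanonical differentials of $\tilde C$ on it. The values are homogeneous coordinates for the map. They have no poles, and their degree is three times that of the vector field.

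Theorem~\ref{intro:main} follows quickly, because quantifying over forms of degree $7d$ is just quantifying over their coefficients. Since $V$ need not be geometrically integral and may have dimension $0$, finite extensions need no separate axioms. Theorem~\ref{intro:fermat} then takes a few lines, using Schur's coloring theorem. We do not revisit the finer study of $C\XF$ in \cite[Sections~4--7]{JY}.

The ingredients of Theorem~\ref{intro:bound} are old. Pulling back differentials is the classical way to control maps to a curve of higher genus, as in the theorem of de Franchis. Ye~\cite[Lemma~3.1]{Ye} uses it in the present setting to show that certain varieties have no non-constant map to $C$. Our estimate is modeled on the description of the regular differentials on a plane curve by adjoint polynomials (see~\cite{Fulton}), and our use of vector fields on a normalization is suggested by a theorem of Seidenberg~\cite{Seidenberg}.

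\subsection*{Conventions}
Fields have characteristic $0$. Curves are smooth and geometrically integral, and the genus of a curve is that of its smooth completion. A \emph{form} is a homogeneous polynomial; zero counts as a form of every degree. We write $K\prec_\exists L$ if each existential sentence over $K$ that holds in $L$ also holds in $K$. A model $K$ of a theory $T$ is \emph{existentially closed (e.c.)} if $K\prec_\exists L$ whenever $K\subseteq L\models T$.

\section{Axioms for the model companion}\label{sec:axioms}

Keep $K_0$ and $C$ as in the introduction.

\begin{theorem}\label{thm:exist}
The e.c.\@ models of $T_{C,K_0}$ form an elementary class. Consequently $T_{C,K_0}$ has a model companion.
\end{theorem}

The second assertion follows from the first for any inductive theory \cite[Section~8.3]{Hodges}. We prove the first in this section, postponing the degree bound to Section~\ref{sec:bound}.

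\begin{definition}
A form $f\in K[X_0,\ldots,X_n,Y]$ of degree $d\geq1$, with $n\geq0$, is \emph{admissible} if it is irreducible over $K$ and the coefficient of $Y^d$ is $1$.
\end{definition}

An admissible form gives a graded domain
\[
A=K[X_0,\ldots,X_n,Y]/(f)=K[x_0,\ldots,x_n,y]=\bigoplus_m A_m,
\]
in which $x_0,\ldots,x_n$ are algebraically independent over $K$. An element of $\Frac(A)$ is \emph{homogeneous of degree} $e\in\Zz$ if it equals $a/b$ with $a\in A_{m+e}$ and $0\neq b\in A_m$ for some $m$. For elements of $A$ this means membership in $A_e$, as $A$ is a domain. The homogeneous elements of degree $0$ form a field $K_f$, the function field of the hypersurface $f=0$ in $\Pp^{n+1}$. The next lemma is standard.

\begin{lemma}\label{lem:standard}
Let $K$ be a field.
\begin{enumerate}
\item Every finitely generated extension of $K$ is $K$-isomorphic to $K_f$ for some admissible $f$.
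\item For admissible $f$, we have $K\prec_\exists K_f$ if and only if, for every form $h$ with $f\nmid h$, some $p\in K^{n+2}$ satisfies $f(p)=0\neq h(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A transcendence basis and a primitive element present the extension as the function field of an integral hypersurface $f=0$ in $\Pp^{n+1}$. As $K$ is infinite, some $K$-point lies off this hypersurface. Move that point to $(0:\cdots:0:1)$ by a linear change of coordinates, and rescale $f$.

(2) The system $f=0\neq h$ has the solution $(x_0/x_0,\ldots,x_n/x_0,y/x_0)$ in $K_f$, which gives the forward direction. For the converse, inequations can be replaced by equations in extra variables, so consider a finite system of polynomial equations over $K$ with a solution in $K_f$. Represent the solution as $(g_1/h,\ldots,g_m/h)$, using forms of one degree with $f\nmid h$. For each equation $Q=0$ of the system, $f$ divides the polynomial $h^{\deg Q}Q(g_1/h,\ldots,g_m/h)$. So if $f(p)=0\neq h(p)$, the elements $g_j(p)/h(p)$ solve the system in $K$.
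\end{proof}

This gives the following version of \cite[Proposition~2.5]{JY}.

\begin{proposition}\label{prop:ec}
A model $K$ of $T_{C,K_0}$ is e.c.\@ exactly when, for every admissible $f$ over $K$ and every form $h$ with $f\nmid h$, either $f=0\neq h$ has a solution in $K$ or $C(K_f)\neq\varnothing$.
\end{proposition}

\begin{proof}
An existential sentence over $K$ that holds in an extension $L\models T_{C,K_0}$ already holds in a finitely generated subextension, and this is again a model. By Lemma~\ref{lem:standard}(1), $K$ is therefore e.c.\@ if and only if $K\prec_\exists K_f$ for all admissible $f$ with $C(K_f)=\varnothing$. Now apply Lemma~\ref{lem:standard}(2).
\end{proof}

It remains to express ``$C(K_f)\neq\varnothing$'' in terms of the coefficients of $f$. The models of $T_{C,K_0}$ depend only on the isomorphism class of $C$ over $K_0$, so we are free to choose a projective embedding.

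\begin{fact}[{\cite[Corollary~IV.3.2]{Hartshorne}}]\label{fact:ample}
On a projective curve of genus $g$, every line bundle of degree at least $2g+1$ is very ample.
\end{fact}

This holds over any base field, since very ampleness can be tested over the algebraic closure. On the smooth completion $\tilde C$ of $C$, the bundle $\Omega^{\otimes3}$ has degree $6g-6$, which is at least $2g+1$ because $g\geq2$. Fix a $K_0$-basis $\omega_0,\ldots,\omega_r$ of its global sections, and embed $\tilde C$ in $\Pp^r$ by $(\omega_0:\cdots:\omega_r)$.

\begin{proposition}\label{prop:bound}
Let $f$ be an admissible form of degree $d$ over a field $K\supseteq K_0$. Every point of $\tilde C(K_f)$ can be written as $(a_0:\cdots:a_r)$ with $a_0,\ldots,a_r\in A_{7d}$.
\end{proposition}

We grant this for now. Choose finite sets $\cE$ and $\cH$ of forms of positive degree over $K_0$ whose zero sets in $\Pp^r$ are $\tilde C$ and $\tilde C\setminus C$, respectively. (If $C$ is projective, let $\cH$ consist of the coordinates.) Thus a tuple from an extension of $K_0$ represents a point of $C$ exactly when every member of $\cE$ vanishes on it and some member of $\cH$ does not.

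Define $C\XF$ to be $T_{C,K_0}$ together with the following statement about $K$, for each $n,m\geq0$ and $d\geq1$.

\begin{quote}
For all forms $f,h\in K[X_0,\ldots,X_n,Y]$ of degrees $d,m$, if $f$ is admissible and $f\nmid h$, then (a) or (b) holds:
\begin{itemize}
\item[(a)] Some $p\in K^{n+2}$ satisfies $f(p)=0\neq h(p)$.
\item[(b)] There are forms $g_0,\ldots,g_r\in K[X_0,\ldots,X_n,Y]$ of degree $7d$ such that $f\mid E(g_0,\ldots,g_r)$ for all $E\in\cE$, and $f\nmid H(g_0,\ldots,g_r)$ for some $H\in\cH$.
\end{itemize}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Once $n,m,d$ are fixed, every polynomial in the statement has bounded degree, and so do its possible factors. Irreducibility and divisibility can therefore be expressed by quantifying over finitely many coefficients in $K$, and the statement is a first-order sentence.

Condition (b) says that some tuple from $A_{7d}$ represents a point of $C$. Dividing such a tuple by $x_0^{7d}$ gives a point of $C(K_f)$. Conversely, every point of $C(K_f)$ arises in this way by Proposition~\ref{prop:bound}. So (b) is equivalent to $C(K_f)\neq\varnothing$. By Proposition~\ref{prop:ec}, the models of $C\XF$ are exactly the e.c.\@ models of $T_{C,K_0}$.
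\end{proof}

\begin{remark}\label{rem:computable}
The axiom for $(n,m,d)$ is written out by expanding products of polynomials and comparing coefficients. The only constants from $K_0$ that it needs are the finitely many coefficients of $\cE$ and $\cH$. Hence the schema is computable. The remaining axioms are the field axioms, one sentence saying that $C$ has no point, and the diagram of $K_0$. So $C\XF$ is computably axiomatized when $K_0$ is a computable field, such as $\Qq$. For general $K_0$, computability in Theorem~\ref{intro:main} is necessarily understood relative to the diagram of $K_0$.
\end{remark}

\section{Degree bounds from a vector field}\label{sec:bound}

We now prove Proposition~\ref{prop:bound}. We use one fact from commutative algebra.

\begin{fact}[{\cite[Theorems~11.2 and~11.5]{Matsumura}}]\label{fact:krull}
An integrally closed noetherian domain $B$ is the intersection of its localizations $B_\pp$ at the primes $\pp$ of height one, and each such $B_\pp$ is a discrete valuation ring.
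\end{fact}

Fix an admissible $f$ of degree $d$ over $K\supseteq K_0$. Put $R=K[x_0,\ldots,x_n]$ and $F=\Frac(A)$, and let $B$ be the integral closure of $R$ in $F$. Then
\[
R\subseteq A=R[y]\subseteq B\subseteq F.
\]
By Gauss's lemma, $f(x,Y)$ is the minimal polynomial of $y$ over $\Frac(R)$. It is separable, so
\[
\delta:=\frac{\partial f}{\partial Y}(x,y)
\]
is a non-zero element of $A_{d-1}$. The following lemma is classical; compare \cite[Chapter~III, \S6]{Serre}.

\begin{lemma}\label{lem:conductor}
We have $\delta B\subseteq A$. In particular, $B$ is a finite $A$-module, and so is noetherian.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ range over the embeddings $F\to F^{\alg}$ over $\Frac(R)$. For $b\in B$, set
\[
Q(Y)=\sum_\sigma \sigma(b)\prod_{\tau\neq\sigma}\bigl(Y-\tau(y)\bigr).
\]
The coefficients of $Q$ lie in $\Frac(R)$ by Galois invariance, and they are integral over $R$. Hence they lie in $R$, and $\delta b=Q(y)\in A$.
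\end{proof}

Next we construct the vector field.

\begin{lemma}\label{lem:derivation}
If $u\in F$ is transcendental over $K$, then there is a $K$-derivation $D$ of $F$ such that
\begin{enumerate}
\item $Du\neq0$;
\item $D$ takes homogeneous elements of degree $e$ to homogeneous elements of degree $e+2d-3$;
\item $D(B)\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial_i$ be the unique extension of $\partial/\partial x_i$ from $\Frac(R)$ to $F$. Let $u^k+c_1u^{k-1}+\cdots+c_k=0$ be the minimal equation of $u$ over $\Frac(R)$. Some $c_j$ is outside $K$, so $\partial_ic_j\neq0$ for some $i$, as the characteristic is $0$. Then $\partial_iu\neq0$, since otherwise applying $\partial_i$ would give a non-trivial equation of lower degree. Set
\[
D=\delta^2\partial_i.
\]
This satisfies (1).

Differentiating $f(x,y)=0$ gives $\delta\,\partial_iy=-\frac{\partial f}{\partial X_i}(x,y)$. So the derivation $\delta\partial_i$ sends each of $x_0,\ldots,x_n,y$ into $A_{d-1}$, and therefore sends $A_m$ into $A_{m+d-2}$. Thus $D$ sends $A_m$ into $A_{m+2d-3}$, and the quotient rule gives (2).

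For (3), let $b\in B$. Both $\delta b$ and $\delta$ lie in $A$, which $\delta\partial_i$ preserves. Hence
\[
Db=\delta\partial_i(\delta b)-b\cdot\delta\partial_i(\delta)\in A+bA\subseteq B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $P=(z_0:\cdots:z_r)\in\tilde C(K_f)$, with all $z_j\in K_f$ and, say, $z_0=1$. It is enough to write $P=(w_0:\cdots:w_r)$, where the $w_j$ lie in $B$ and are homogeneous of a common degree $e\leq6d$. Indeed, Lemma~\ref{lem:conductor} then shows that $a_j=x_0^{6d+1-e}\,\delta w_j$ lies in $A_{7d}$.

If every $z_j$ is algebraic over $K$, then every $z_j$ lies in $B$, and we take $w_j=z_j$ and $e=0$.

Otherwise, let $u$ be one of the $z_j$ that is transcendental over $K$, and take $D$ as in Lemma~\ref{lem:derivation}. The morphism $P:\Spec K_f\to\tilde C$ then has the generic point as its image. So it identifies the function field $K_0(C)$ with a subfield of $K_f$, in such a way that $\omega_j=z_j\omega_0$. The restriction of $D$ to this subfield is a $K_0$-derivation, so there is a $K_0(C)$-linear map $\Omega_{K_0(C)/K_0}\to F$ with $\dd s\mapsto Ds$. Its third tensor power gives a $K_0(C)$-linear map
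\[
\Omega_{K_0(C)/K_0}^{\otimes3}\longrightarrow F,\qquad c\,(\dd s)^{\otimes3}\longmapsto c\,(Ds)^3\qquad(c,s\in K_0(C)).
\]
Let $w_j$ be the image of $\omega_j$. By linearity, $w_j=z_jw_0$.

Write $\omega_0=c\,(\dd u)^{\otimes3}$ with $c\in K_0(C)^\times$. Both $c$ and $u$ lie in $K_f$, so they have degree $0$. By Lemma~\ref{lem:derivation}(1) and (2), $w_0=c\,(Du)^3$ is non-zero and homogeneous of degree $6d-9$. Hence $P=(w_0:\cdots:w_r)$, and all the $w_j$ are homogeneous of degree $e=6d-9$.

Finally we show that $w_j\in B$. By Fact~\ref{fact:krull}, it suffices to show that $w_j\in B_\pp$ for each prime $\pp$ of height one. The ring $B_\pp\cap K_0(C)$ is a valuation ring of $K_0(C)$ containing $K_0$. As $\tilde C$ is a smooth projective curve, this ring is either the local ring of a closed point or the whole of $K_0(C)$. In both cases, $B_\pp$ contains the local ring $\cO_q$ of some closed point $q\in\tilde C$. By smoothness there is $s\in\cO_q$ such that $\dd s$ generates $\Omega$ at $q$. Since $\omega_j$ is regular at $q$, we have $\omega_j=c_j(\dd s)^{\otimes3}$ with $c_j\in\cO_q$. Now $D$ preserves $B_\pp$, by Lemma~\ref{lem:derivation}(3) and the quotient rule. Therefore
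\[
w_j=c_j\,(Ds)^3\in B_\pp.\qedhere
\]
\end{proof}

This finishes the proof of Theorem~\ref{intro:main}.

\begin{remark}
Seidenberg's theorem~\cite{Seidenberg} shows that $\delta\partial_i$ itself preserves $B$. Using it in place of $D$ would lower $7d$ to $4d$. We included the second factor of $\delta$ so as not to depend on that theorem.
\end{remark}

\section{The Fermat quartic}\label{sec:fermat}

For Theorem~\ref{intro:fermat} we use the curve of \cite[Corollary~4.2]{JY}, with the same argument for non-largeness. Johnson and Ye obtain unboundedness for every model of every $C\XF$, by way of Weil restriction and a finiteness theorem for maps to $C$. For this particular curve, it suffices to repeat Schur's argument on the Fermat congruence. (Elsholtz~\cite{Elsholtz} uses the same argument to show that there are infinitely many primes.)

\begin{fact}[Schur~\cite{Schur}]\label{fact:schur}
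In any coloring of the positive integers by finitely many colors, there are $a,b,c$ of one color with $a+b=c$.
\end{fact}

\begin{theorem}\label{thm:fermat}
Let $K_0=\Qq$, and let $C$ be the curve $x^4+y^4=1$, $xy\neq0$. Then $C\XF$ has a model, and every model $K$ is model complete in the language of rings, is not large, and has infinitely many quadratic extensions.
\end{theorem}

\begin{proof}
The curve $C$ has genus $3$, and $C(\Qq)=\varnothing$ by Fermat's theorem for exponent $4$. So $T_{C,\Qq}$ is consistent and Theorem~\ref{thm:exist} applies, giving a consistent and model complete theory $C\XF$. Each rational number is defined by a quantifier-free ring formula, so any model $K$ remains model complete without the constants.

Every $K$-point of the smooth curve $x^4+y^4=1$ has $xy=0$. There are between four and eight such points, so $K$ is not large.

Suppose that $K$ has only finitely many quadratic extensions, so that $K^\times/(K^\times)^2$ is finite. Squaring maps this group onto $(K^\times)^2/(K^\times)^4$, so $K^\times/(K^\times)^4$ is finite too. Color each positive integer by its class in $K^\times/(K^\times)^4$, and take $a,b,c$ as in Fact~\ref{fact:schur}. Then $a/c$ and $b/c$ are non-zero fourth powers in $K$ with sum $1$. This contradicts $C(K)=\varnothing$.
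\end{proof}

\end{document}
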